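\documentclass{amsart}
\usepackage{amssymb, latexsym}

\newcommand\R{\mathbb{R}}
\newcommand\Lb{\underline{L}}
\newcommand\Tr{\mathcal{T}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section} \numberwithin{thm}{section}

\begin{document}

\title[Spherically symmetric Yang--Mills equation]{Sharp global
well-posedness for the spherically symmetric Yang--Mills equation on
$\mathbb{R}^{1+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $SU(2)$ Yang--Mills equation
\[
\partial^{\mu}F_{\mu\nu}+[A^{\mu},F_{\mu\nu}]=0
\]
on $\R^{1+3}$ is globally well-posed, in the radial gauge, for
spherically symmetric data of any size in $H^{s}_{loc}\times
H^{s-1}_{loc}$, $1>s>\frac12$. The range is sharp: smooth data that
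are arbitrarily small in $\dot H^{\frac12}\times\dot H^{-\frac12}$
can become arbitrarily large, in every gauge and in an arbitrarily
short time. For purely magnetic fields we reach the endpoint and
prove scattering. The positive results come from a Morawetz
inequality for a mollified field, with a frequency threshold that
depends on the distance to the origin.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Yang--Mills equation on $\R^{1+3}$ with gauge
group $SU(2)$. Identifying the Lie algebra with $(\R^{3},\times)$, it
reads
\begin{equation}\label{Eqn:YM}
\partial^{\mu}F_{\mu\nu}+A^{\mu}\times F_{\mu\nu}=0,\qquad
F_{\mu\nu}:=\partial_{\mu}A_{\nu}-\partial_{\nu}A_{\mu}+A_{\mu}\times A_{\nu}.
\end{equation}
The data are the values of $A_{j}$ and $E_{j}:=F_{0j}$ at $t=0$. They
satisfy the Gauss law $\partial_{j}E_{j}+A_{j}\times E_{j}=0$. The
scaling $A\mapsto\lambda A(\lambda t,\lambda x)$ preserves the norm of
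$(A,E)$ in $\dot H^{\frac12}\times\dot H^{-\frac12}$, whereas the
conserved energy has the regularity of $\dot H^{1}\times L^{2}$.

Let $r:=|x|$ and $n:=x/r$. Complex numbers act on the plane
$n^{\perp}$ by $ie:=n\times e$. A connection is \emph{spherically
symmetric} if it is invariant under simultaneous rotations of space
and of the Lie algebra. This means that
\begin{equation}\label{Eqn:Ansatz}
A_{0}=-a_{0}n,\qquad A(n)=-a_{1}n,\qquad
A(e)=\frac{\varphi-1}{r}\,n\times e\quad(e\perp n),
\end{equation}
where $a_{0},a_{1}$ are real functions and $\varphi$ is a complex
function of $(t,r)$; see \cite{witten,fm}. Let
$D_{t}:=\partial_{t}-ia_{0}$, $D_{r}:=\partial_{r}-ia_{1}$ and
$q:=r^{2}(\partial_{t}a_{1}-\partial_{r}a_{0})$. For a unit vector
$e\perp n$ the curvature is
\begin{equation}\label{Eqn:Curv}
\begin{aligned}
E(n)&=-\frac{q}{r^{2}}\,n,& E(e)&=\frac{D_{t}\varphi}{r}\,n\times e,\\
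F(e,n\times e)&=\frac{|\varphi|^{2}-1}{r^{2}}\,n,&
F(n,e)&=\frac{D_{r}\varphi}{r}\,n\times e,
\end{aligned}
\end{equation}
and (\ref{Eqn:YM}) becomes
\begin{equation}\label{Eqn:Reduced}
\left\{
\begin{array}{l}
D_{t}^{2}\varphi-D_{r}^{2}\varphi=r^{-2}(1-|\varphi|^{2})\varphi,\\[2pt]
\partial_{t}q=2\im(\bar\varphi D_{r}\varphi),\qquad
\partial_{r}q=2\im(\bar\varphi D_{t}\varphi).
\end{array}
\right.
\end{equation}
The remaining gauge transformations multiply $\varphi$ by a phase
and add the gradient of that phase to $(a_{0},a_{1})$. They do not
change the pair $\Psi:=(\psi,p)$ defined by $p(t,0)=0$ and
\begin{equation}\label{Eqn:Psi}
(1+\psi,\ \partial_{r}p):=\overline{\varphi(t,0)}\,
e^{-i\int_{0}^{r}a_{1}(t,r')\,dr'}\,(\varphi,\ D_{t}\varphi).
\end{equation}
This pair describes the field in the radial gauge $x^{j}A_{j}=0$.

For $1>s>\frac12$ let $\mathcal{H}^{s}$ be the space of pairs
$(\psi,p)$ that lie in $H^{s}(0,R)$ for every $R$ and vanish at
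$r=0$. The map $f\mapsto rf$ identifies radial functions in
$H^{\mu}(\R^{3})$ with odd functions in $H^{\mu}(\R)$, and
multiplication by $n$ is bounded on $H^{\mu}(\R^{3})$ for
$|\mu|\leq1$; the same is true of the homogeneous spaces. Together
with Proposition \ref{Prop:Sob} below, this identifies
$\mathcal{H}^{s}$ with the symmetric data in $H^{s}_{loc}\times
H^{s-1}_{loc}$ that are in the radial gauge, $q$ being determined by
the Gauss law. All symmetric data of this regularity can be put in
this gauge, because $r^{1-s}a_{1}\in L^{2}_{loc}([0,\infty))$ by
Hardy's inequality.

Let us review what is known. Eardley and Moncrief \cite{em} proved
that smooth data have global smooth solutions. Klainerman and
Machedon \cite{km} treated data of finite energy. Tao \cite{taoym}
proved local well-posedness for small data and $s>\frac34$. Gavrus
\cite{gavrus} obtained global well-posedness for $s>\frac56$, after
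the work of Keel, Roy and Tao \cite{krt} on the Maxwell--Klein--Gordon
system. For the latter system the local theory reaches $s>\frac12$
\cite{ms}. We know of no better exponent for (\ref{Eqn:YM}) under
spherical symmetry, where scattering of regular solutions was studied
by Glassey and Strauss \cite{gs}. The natural conjecture is that
well-posedness persists down to the scaling exponent; see \cite{ks}.
Small data at the scaling exponent itself are controlled in space
dimensions $d\geq6$ \cite{krst} and $d=4$ \cite{krta}. To our
knowledge the case $d=3$ was open.

More is known for the radial defocusing cubic wave equation, which
has the same scaling. Roy \cite{roy} proved global well-posedness for
$s>\frac{7}{10}$, and Dodson reached $s>\frac12$ \cite{dod1} and then
$s=\frac12$ with scattering \cite{dod2}. See \cite{lin,xu} for the
exterior of a ball. Our first result is the following.

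\begin{thm}\label{Thm:Gwp}
The spherically symmetric Yang--Mills equation is globally well-posed
in $\mathcal{H}^{s}$ for $1>s>\frac12$. More precisely, there is
$C=C(s)$ such that smooth symmetric solutions satisfy, for all
$R\geq1$,
\begin{equation}\label{Eqn:Growth}
\sup_{|t|\leq R}\|\Psi(t)\|_{H^{s}(0,R)}\leq
C\left(R+\|\Psi(0)\|_{H^{s}(0,2R)}\right)^{C}.
\end{equation}
Two such solutions whose data have norm at most $M$ in $H^{s}(0,2R)$
satisfy
\begin{equation}\label{Eqn:Lip}
\sup_{|t|\leq R}\|\Psi_{1}(t)-\Psi_{2}(t)\|_{H^{s}(0,R)}\leq
C(s,R,M)\,\|\Psi_{1}(0)-\Psi_{2}(0)\|_{H^{s}(0,2R)}.
\end{equation}
The flow of smooth solutions extends uniquely to a continuous
one-parameter group on $\mathcal{H}^{s}$.
\end{thm}

Thus rough solutions are unique as limits of smooth ones. We make no
claim for $s>\frac12$ without symmetry. The second result shows that
the range in Theorem \ref{Thm:Gwp} cannot include its endpoint. It
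also answers the small data question for the full equation
(\ref{Eqn:YM}) in the negative, since $\dot H^{\frac12}\subset L^{3}$.

\begin{thm}\label{Thm:Inflation}
For every $\varepsilon>0$ there are a smooth spherically symmetric
solution of (\ref{Eqn:YM}), with data supported in
$\{|x|\leq\varepsilon\}$, and a time $0<t_{*}<\varepsilon$ such that
\[
\|A(0)\|_{H^{\frac12}}+\|E(0)\|_{\dot H^{-\frac12}}\leq\varepsilon,
\qquad
\inf_{g}\|A^{g}(t_{*})\|_{L^{3}(\R^{3})}\geq\varepsilon^{-1}.
\]
Here $A$ stands for the spatial part of the connection, and $A^{g}$
is its transform by an arbitrary smooth map $g:\R^{3}\to SU(2)$,
symmetric or not.
\end{thm}

The growth is caused by the charge $q$. It is absent for \emph{purely
magnetic} (or equivariant) fields, those with $a_{0}=a_{1}=0$ and
$\varphi$ real. For them $A(e)=U\times e$ with $U:=\psi n/r$, and
(\ref{Eqn:YM}) is equivalent to
\begin{equation}\label{Eqn:Mag}
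\partial_{tt}U-\Delta U=-\frac{3}{r}(n\cdot U)U-|U|^{2}U.
\end{equation}

\begin{thm}\label{Thm:Mag}
Let $(U_{0},U_{1})\in\dot H^{\frac12}\times\dot H^{-\frac12}$ be real
radial multiples of $n$, with norm $M$. Then (\ref{Eqn:Mag}) has a
unique global solution with these data such that
$(U,\partial_{t}U)\in C(\R,\dot H^{\frac12}\times\dot H^{-\frac12})$,
$U\in L^{4}(\R^{1+3})$ and $U/r\in L^{2}(\R^{1+3})$. It is a
Lipschitz function of the data on bounded sets, it scatters in both
time directions, and
\[
\|U\|_{L^{4}(\R^{1+3})}\leq CM,\qquad
\sup_{t}\|(U,\partial_{t}U)(t)\|_{\dot H^{\frac12}\times\dot H^{-\frac12}}
\leq C(M+M^{3})
\]
with an absolute constant $C$.
\end{thm}

We now fix notation. The constants implied by $\lesssim$ depend only
on $s$ and on fixed cutoffs. Let
\[
\gamma:=2-2s,\qquad \sigma:=s-\tfrac12=\tfrac{1-\gamma}{2},\qquad
\xi:=t+r,\qquad \eta:=t-r,
\]
and $L:=\partial_{t}+\partial_{r}=2\partial_{\xi}$,
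$\Lb:=\partial_{t}-\partial_{r}=2\partial_{\eta}$. An \emph{outgoing
ray} is a line on which $\eta$ is constant, and an \emph{incoming
ray} is one on which $\xi$ is constant. Integrals over rays are taken
with respect to $|dr|$.

Solving a transport equation, we can put a smooth solution in the
gauge where $a_{0}=a_{1}$ for $t\geq0$, $a_{1}=0$ at $t=0$, and
$\varphi(0,0)=1$. We call it the \emph{null gauge}, and we set
\[
a:=a_{0}+a_{1},\quad \alpha:=(L-ia)\varphi,\quad \beta:=\Lb\varphi,
\quad \Omega:=1-|\varphi|^{2}-iq.
\]
Then (\ref{Eqn:Reduced}) takes the form
\begin{equation}\label{Eqn:Null}
\Lb\alpha=\frac{\Omega\varphi}{r^{2}},\qquad
\Lb a=\frac{2q}{r^{2}},\qquad
L\Omega=-2\bar\varphi\alpha,\qquad
\Lb\Omega=-2\varphi\bar\beta,
\end{equation}
and consequently $(L-ia)\beta=\bar\Omega\varphi/r^{2}$. These
functions are smooth up to the axis $r=0$. By (\ref{Eqn:Curv}) we
have $\alpha,\beta=O(r)$ and $\Omega=O(r^{2})$ there. We write
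\[
\omega(t):=\varphi(t,0)=e^{i\theta(t)},\qquad\theta(0)=0,
\]
and we set $\theta=0$, $\omega=1$ for $t<0$.

We shall use three groups of standard inequalities. For the first see
\cite{rs}. In it, $\int$ denotes the primitive that vanishes at the
left endpoint.

\begin{prop}{\textbf{``Sobolev estimates on an interval''}}\label{Prop:Sob}
Let $\frac12<s'\leq s<1$ and let $J\subset[-1,1]$ be an interval of
length at least $\frac12$. Then $H^{s'}(J)$ is an algebra contained
in $C^{s'-\frac12}(J)$, and $\|e^{if}\|_{H^{s'}}\lesssim1+\|f\|_{H^{s'}}$
for real $f$. On $J$ we have, with constants depending on $s,s'$,
\begin{gather}
\Big\|\int fg'\Big\|_{H^{s}}\lesssim\|f\|_{H^{s'}}\|g\|_{H^{s}},
\label{Eqn:Young}\\
\Big\|\int k\Big\|_{H^{s}}\lesssim
\min\left(\|k\|_{L^{\frac{2}{3-2s}}},\ \||r|^{1-s}k\|_{L^{2}}\right),
\label{Eqn:Prim}\\
\Big\|\sum_{N\geq1}f_{N}\Big\|_{H^{s}}^{2}\lesssim
\sum_{N\geq1}N^{2s}\left(\|f_{N}\|_{L^{2}}+N^{-1}\|f_{N}'\|_{L^{2}}\right)^{2},
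\label{Eqn:Sum}
\end{gather}
where $N$ is dyadic. If $f\in H^{s}(0,1)$ and $f(0)=0$, then
$\|r^{-s}f\|_{L^{2}}$ and the $H^{s}(-1,1)$ norm of the extension of
$f$ by zero are $\lesssim\|f\|_{H^{s}}$.
\end{prop}

Indeed (\ref{Eqn:Young}) and (\ref{Eqn:Prim}) are the duals of the
product rule $H^{s'}\cdot H^{1-s}\subset H^{1-s}$ and of the Sobolev
and Hardy inequalities for $H^{1-s}(\R)$. The bound (\ref{Eqn:Sum})
is real interpolation between $L^{2}$ and $H^{1}$.

\begin{prop}{\textbf{``Hardy inequalities''}}
If $\mu>0$ and $k\geq0$ then
\begin{align}
\int_{0}^{\infty}\ell^{-1-\mu}\Big(\int_{0}^{\ell}k\Big)^{2}d\ell
&\leq\frac{4}{\mu^{2}}\int_{0}^{\infty}r^{1-\mu}k^{2}\,dr,\label{Eqn:Hardy1}\\
\int_{0}^{\infty}\ell^{-1+\mu}\Big(\int_{\ell}^{\infty}k\Big)^{2}d\ell
&\leq\frac{4}{\mu^{2}}\int_{0}^{\infty}r^{1+\mu}k^{2}\,dr.\label{Eqn:Hardy2}
\end{align}
\end{prop}

The last one combines the Strichartz estimate \cite{gv}, the weighted
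$L^{2}$ estimate \cite{hoshiro} and the Christ--Kiselev lemma
\cite{ck}.

\begin{prop}{\textbf{``Strichartz and weighted estimates''}}\label{Prop:Str}
If $\partial_{tt}U-\Delta U=G$ on $J\times\R^{3}$ and $t_{0}\in J$,
then
\begin{multline*}
\|(U,\partial_{t}U)\|_{L^{\infty}_{t}(\dot H^{\frac12}\times\dot H^{-\frac12})}
+\|U\|_{L^{4}_{t,x}}+\|U/r\|_{L^{2}_{t,x}}\\
\lesssim\|(U,\partial_{t}U)(t_{0})\|_{\dot H^{\frac12}\times\dot H^{-\frac12}}
+\|G\|_{L^{4/3}_{t,x}}.
\end{multline*}
\end{prop}

Our estimates take place on the triangles
\[
\Tr_{\tau}:=\{t\geq0,\ r\geq0,\ t+r\leq\tau\}=\{|\eta|\leq\xi\leq\tau\},
\qquad0\leq\tau\leq1.
\]
An outgoing ray enters $\Tr_{\tau}$ at the point $\xi=|\eta|$, its
\emph{foot}. The foot lies on the axis if $\eta\geq0$ and on
$\{t=0\}$ if $\eta\leq0$. We write $g_{*}(\eta)$ for the value of $g$
there. On $\Tr_{\tau}$ we define
\begin{gather*}
\|g\|_{B}:=\Big(\iint r^{\gamma-1}|g|^{2}\,dt\,dr\Big)^{\frac12},\qquad
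\|g\|_{*}:=\|g\|_{B}+\|r\Lb g\|_{B},\\
\|g\|_{\pm}:=\|g\|_{B}+\sup\Big(\int r^{\gamma}|g|^{2}\Big)^{\frac12},
\end{gather*}
where the supremum is over outgoing rays for $+$ and over incoming
rays for $-$.

Next we set up the frequency decomposition. Let $h$ be a Schwartz
function on $\R$ and let $h_{N}$, $N\in2^{\mathbb{Z}}$, be its
Littlewood--Paley pieces. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$
on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Given $\Lambda\geq1$,
the \emph{rough part} is
\begin{equation}\label{Eqn:Defz}
z(t,r):=\sum_{N}z_{N}(t,r),\qquad
z_{N}(t,r):=\chi\Big(\frac{Nr}{\Lambda}\Big)h_{N}(t+r).
\end{equation}
We also set $m_{N}:=|h_{N}|+N^{-1}|h_{N}'|$ and
\[
\zeta(\xi,r):=\sum_{N\geq\Lambda/r}m_{N}(\xi),\qquad
S(\xi):=\Big(\sum_{N}N^{2s}m_{N}(\xi)^{2}\Big)^{\frac12}.
\]

We end this section with the ideas of the proofs and the plan of the
paper. Our starting point is the idea of Roy \cite{roy}. He applies
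the Morawetz multiplier \cite{mor} to the solution mollified by the
$I$-operator of \cite{ckstt}, and uses the radial Sobolev inequality
to exploit the resulting weighted bound. We change this scheme in two
ways. First, we mollify only the incoming wave. We do so by
subtracting its high frequencies, in the spirit of \cite{bourg}, and
the threshold is $\Lambda/r$ instead of a constant. Each frequency
therefore joins the mollified field before it reaches the axis, where
the equation is singular. Second, we multiply the sum $L$ of the
energy and Morawetz multipliers by $r^{\gamma}$, which gives it the
scaling of $\dot H^{s}$. This is the weighted multiplier of Dafermos
and Rodnianski \cite{dr}; weighted incoming energies were used for
radial semilinear waves by Shen \cite{shen}. The almost conservation
law and the almost Morawetz inequality then merge into one estimate.

Theorem \ref{Thm:Gwp} is deduced in section \ref{sec:Main} from six
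propositions, which are proved in sections
\ref{sec:Rough}--\ref{sec:Hs}. In section \ref{sec:Mag} we use the
same estimate with $\gamma=1$ to prove Theorem \ref{Thm:Mag}. Theorem
\ref{Thm:Inflation} is proved in section \ref{sec:Inflation}. There a
thin incoming shell, across which $\varphi$ describes a small loop,
carries a charge proportional to the area of the loop. When it
focuses it is surrounded by a magnetic field of size $r^{-2}$. A
related holonomy effect lies behind Tao's ill-posedness theorem for
one-dimensional wave maps \cite{taowm}.

\section{Proof of global well-posedness for $1>s>\frac12$}
\label{sec:Main}

We first state the intermediate results. The first two also hold for
$s=\frac12$, except where indicated.

\begin{prop}{\textbf{``Estimates of the rough part''}}\label{Prop:Rough}
Let $\|h\|_{\dot H^{s}}\lesssim M$. Then $\|S\|_{L^{2}}\lesssim M$,
and on $\Tr_{1}$
\begin{gather}
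|z|+r|\Lb z|\lesssim\zeta\lesssim(r/\Lambda)^{s}S(\xi),\qquad
r^{\frac{\gamma}{2}}|2h'(\xi)-Lz|\lesssim\Lambda^{1-s}S(\xi),
\label{Eqn:Rough1}\\
\|\zeta/r\|_{B}\lesssim M\Lambda^{-s},\qquad
\|r\Lb Lz\|_{B}\lesssim M\Lambda^{1-s}.\label{Eqn:Rough2}
\end{gather}
If $s>\frac12$ and $\epsilon:=M\Lambda^{-\sigma}$, then also
\begin{equation}\label{Eqn:Rough3}
\zeta\lesssim\epsilon r^{\sigma},\qquad\|\zeta/r\|_{-}\lesssim\epsilon,
\qquad\sup_{t}\|z(t)\|_{H^{s}(0,1)}\lesssim M,
\end{equation}
and there is a Lipschitz function $Q$ on $\Tr_{1}$ with
\begin{equation}\label{Eqn:Q}
LQ=2\bar zLz,\qquad|Q|\lesssim\epsilon^{2}r^{2\sigma},\qquad
\|Q/r\|_{-}\lesssim\epsilon^{2}.
\end{equation}
The function $Q$ is the diagonal of a real-bilinear form in $h$. This
form obeys the same bounds, with $M^{2}$ replaced by the product of
the two norms.
\end{prop}

\begin{prop}{\textbf{``Almost Morawetz inequality''}}\label{Prop:Mor}
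Let $u,w$ be Lipschitz on $\Tr_{1}$, with $w=0$ on the axis. Assume
that for some function $f$
\begin{equation}\label{Eqn:System}
\Lb u=\frac{fw}{r^{2}}+\frac{G_{1}}{r},\qquad Lw=-2\bar fu+G_{2}.
\end{equation}
Let $\mathcal{E}(u,w):=\int_{0}^{1}r^{\gamma}(|u|^{2}+|w/r|^{2})(0,r)\,dr$.
Then on each $\Tr_{\tau}$
\[
\|u\|_{+}+\|w/r\|_{-}\lesssim
\mathcal{E}(u,w)^{\frac12}+\|G_{1}\|_{B}+\|G_{2}\|_{B}.
\]
\end{prop}

Now let $s>\frac12$. Consider a smooth solution in the null gauge
with $\|\Psi(0)\|_{H^{s}(0,1)}\leq M$, where $M\geq1$. Using a fixed
linear extension operator, extend $\frac12(\psi+p)(0,\cdot)$ from
$[0,1]$ to $h\in C_{c}^{\infty}(\R)$ with $\|h\|_{H^{s}}\lesssim M$.
Thus $\alpha(0,r)=2h'(r)$ on $[0,1]$. With a constant
$0<\epsilon_{0}<1$ to be chosen in terms of $s$, let
\[
\Lambda:=(M/\epsilon_{0})^{\max(\frac{1}{\sigma},\frac{1}{1-s})},\qquad
\epsilon:=M\Lambda^{-\sigma},\qquad X_{0}:=M\Lambda^{1-s}.
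\]
Then
\begin{equation}\label{Eqn:Param}
\epsilon\leq\epsilon_{0},\qquad M^{2}\leq X_{0},\qquad
X_{0}\,M\Lambda^{-s}=\epsilon^{2}.
\end{equation}
The mollified field, its derivative and its curvature are
\[
v:=\varphi-z,\qquad u:=(L-ia)v=\alpha-Lz+iaz,\qquad
w:=\Omega+2\bar vz+Q.
\]
By (\ref{Eqn:Null}) and (\ref{Eqn:Q}), $u$ and $w$ satisfy
(\ref{Eqn:System}) with $f=\varphi$ and
\begin{equation}\label{Eqn:G}
\begin{aligned}
G_{1}&=-\frac{\varphi\,(2\bar vz+Q)}{r}-r\Lb Lz+\frac{2iqz}{r}+ia\,r\Lb z,\\
G_{2}&=2z\bar u+2ia|z|^{2}.
\end{aligned}
\end{equation}
With all norms taken on $\Tr_{\tau}$, let
\begin{align*}
X(\tau)&:=\|u\|_{+}+\|w/r\|_{-},\\
Y(\tau)&:=X(\tau)+\|v\|_{L^{\infty}}+\|\Omega/r\|_{-}
+\|r^{1-\sigma}a\|_{L^{\infty}}+\|u\|_{*}+\|a\|_{*}.
\end{align*}
The letter $P$ stands for any bound of the form $CM^{C}$ with
$C=C(s,\epsilon_{0})$, and $C_{M}$ for any constant depending on
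$s,\epsilon_{0},M$. The constants implied by $\lesssim$ do not depend
on $\epsilon_{0}$.

When we compare two such solutions we use the same $M$ and $\Lambda$
for both. We distinguish them by superscripts and write $\delta$ for
differences. We set $d:=\|\delta\Psi(0)\|_{H^{s}(0,1)}$, and we
define $X_{\delta}$, $Y_{\delta}$ by putting $\delta u$, $\delta w$,
$\delta v$, $\delta\Omega$, $\delta a$ into the formulas for $X$, $Y$.

\begin{prop}{\textbf{``Estimate of the remainders''}}\label{Prop:Rem}
We have $\mathcal{E}(u,w)\lesssim X_{0}^{2}$. If $X(\tau)\leq
X_{0}/\epsilon$, then $Y(\tau)\leq P$ and
$\|G_{1}\|_{B}+\|G_{2}\|_{B}\lesssim X_{0}$ on $\Tr_{\tau}$.
\end{prop}

In the next three statements the solutions are assumed to satisfy
$Y(1)\leq P$.

\begin{prop}{\textbf{``Estimate of differences''}}\label{Prop:Diff}
If $\epsilon_{0}$ is small enough, then
\[
Y_{\delta}(\tau)\leq C_{M}\left(d+\|\delta v\|_{L^{\infty}(\Tr_{\tau})}\right).
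\]
\end{prop}

\begin{prop}{\textbf{``The phase on the axis''}}\label{Prop:Phase}
We have $\|\theta\|_{H^{s}(-1,1)}\leq P$ and
\[
\|\delta\theta\|_{H^{s}(-1,\tau)}\leq
C_{M}\left(d+Y_{\delta}(\tau)+\|\delta\theta\|_{L^{\infty}(0,\tau)}\right).
\]
\end{prop}

\begin{prop}{\textbf{``Recovery of the $H^{s}$ norm''}}\label{Prop:Hs}
For $0\leq T\leq\frac12$ we have
$\|\Psi(T)\|_{H^{s}(0,\frac12)}\leq P$ and
\[
\|\delta\Psi(T)\|_{H^{s}(0,\frac12)}\leq
C_{M}\left(d+Y_{\delta}(1)+\|\delta\theta\|_{H^{s}(-1,1)}\right).
\]
\end{prop}

We also record the form of the radial Sobolev inequality that we
need. On a segment of an outgoing ray along which $r$ increases by at
most $\ell$, the Cauchy--Schwarz inequality and $\gamma<1$ give
\begin{equation}\label{Eqn:RadSob}
\int|g|\lesssim\ell^{\sigma}
\min\left(\|g\|_{+},\ \|r^{1-\sigma}g\|_{L^{\infty}}\right).
\end{equation}

Theorem \ref{Thm:Gwp} now follows in four steps.

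\begin{enumerate}
\item \textbf{Scaling}. Replace $\Psi(t,r)$ by $\Psi(2Rt,2Rr)$. The
norms in the theorem change by at most a power of $R$. By time
reversal it is then enough to estimate $\Psi(T)$ and $\delta\Psi(T)$
in $H^{s}(0,\frac12)$, for $0\leq T\leq\frac12$, in terms of the data
on $(0,1)$.

\item \textbf{The mollified energy stays bounded}. The functions $u$
and $w/r$ are bounded, and continuous for $r>0$. So $X$ is
continuous, and $X(0)=0$. If $X(\tau)\leq X_{0}/\epsilon$, then
Propositions \ref{Prop:Mor} and \ref{Prop:Rem} give $X(\tau)\leq
C_{1}X_{0}$ with $C_{1}=C_{1}(s)$. Choose
$\epsilon_{0}\leq(2C_{1})^{-1}$, small enough also for Proposition
\ref{Prop:Diff}. By continuity $X(1)\leq C_{1}X_{0}$. Hence $Y(1)\leq
P$, and Proposition \ref{Prop:Hs} gives (\ref{Eqn:Growth}).

\item \textbf{Dependence on the data}. Let
$b(\tau):=\|\delta v\|_{L^{\infty}(\Tr_{\tau})}+\|\delta\theta\|_{L^{\infty}(0,\tau)}$.
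Propositions \ref{Prop:Diff} and \ref{Prop:Phase} give
\begin{equation}\label{Eqn:Gron}
Y_{\delta}(\tau)+\|\delta\theta\|_{H^{s}(-1,\tau)}\leq C_{M}(d+b(\tau)).
\end{equation}
Let $\tau+\ell\leq1$. Since $H^{s}\subset C^{\sigma}$, on
$[0,\tau+\ell]$ we have
\[
|\delta\omega|\leq|\delta\theta|\leq
b(\tau)+C_{M}\ell^{\sigma}(d+b(\tau+\ell)).
\]
Next,
\begin{equation}\label{Eqn:Deltav}
L\delta v=ia^{1}\delta v+\delta u+i\,\delta a\,v^{2},
\end{equation}
where $v^{2}$ is the field of the second solution. As $a^{1}$ is
real, $L|\delta v|\leq|\delta u|+P|\delta a|$. From a point of
$\Tr_{\tau+\ell}\setminus\Tr_{\tau}$, follow the outgoing ray
backwards until it meets $\Tr_{\tau}$, the axis, or $\{t=0\}$. On the
last set $|\delta v|\lesssim d$. By (\ref{Eqn:RadSob}) and
(\ref{Eqn:Gron}),
\[
b(\tau+\ell)\leq2b(\tau)+C_{M}d+C_{M}\ell^{\sigma}b(\tau+\ell).
\]
Take $\ell$ with $C_{M}\ell^{\sigma}\leq\frac12$ and iterate from
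$b(0)=0$. We obtain $b(1)\leq C_{M}d$. Now (\ref{Eqn:Gron}) and
Proposition \ref{Prop:Hs} give (\ref{Eqn:Lip}).

\item \textbf{Conclusion}. The pairs with $\psi,\partial_{r}p\in
C_{c}^{\infty}(0,\infty)$ are dense in $\mathcal{H}^{s}$. They define
data that lie in every $H^{k}(\R^{3})$. The corresponding solutions
in the gauge $A_{0}=0$ are smooth and global by \cite{em}, and
symmetric by uniqueness. By (\ref{Eqn:Growth}) and (\ref{Eqn:Lip})
the flow has a unique continuous extension to
$\R\times\mathcal{H}^{s}$, and the group law passes to the limit.

The limits solve the equation. Indeed, along an approximating
sequence in the null gauge, the bounds above and in section
\ref{sec:Hs} show that locally in $\{t\geq0,\ r>0\}$, $\varphi$
converges in $C_{t}H^{s}$, $\alpha$ and
$\beta=\alpha-2\partial_{r}\varphi+ia\varphi$ converge in
$C_{t}H^{s-1}$, $a$ converges uniformly, and $\Omega$ converges in
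$L^{2}$. So (\ref{Eqn:Null}) holds for $t,r>0$ in the sense of
distributions.
\end{enumerate}

\section{Proof of the estimates of the rough part}
\label{sec:Rough}

We prove Proposition \ref{Prop:Rough}. Let
$c_{N}:=N^{s}\|h_{N}\|_{L^{2}}$, so that $\sum c_{N}^{2}\lesssim
M^{2}$. Bernstein's inequality gives
\begin{equation}\label{Eqn:Bern}
\|m_{N}\|_{L^{\nu}}\lesssim N^{\frac12-\frac1\nu-s}c_{N},\qquad2\leq\nu\leq\infty.
\end{equation}
In particular $\|S\|_{L^{2}}\lesssim M$. For fixed $\mu>0$ and
$1\leq\nu<\infty$, H\"older's inequality gives, for $d_{N}\geq0$,
\begin{equation}\label{Eqn:Schur}
\int_{0}^{\infty}\Big(\sum_{Nr\geq\Lambda}
\Big(\frac{\Lambda}{Nr}\Big)^{\mu}d_{N}\Big)^{\nu}\frac{dr}{r}
\lesssim\sum_{N}d_{N}^{\nu}.
\end{equation}
With $\chi$ and its derivatives evaluated at $Nr/\Lambda$,
\begin{gather*}
\Lb z_{N}=-\tfrac{N}{\Lambda}\chi'h_{N},\qquad
Lz_{N}=2\chi h_{N}'+\tfrac{N}{\Lambda}\chi'h_{N},\\
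\Lb Lz_{N}=-\tfrac{2N}{\Lambda}\chi'h_{N}'-\tfrac{N^{2}}{\Lambda^{2}}\chi''h_{N}.
\end{gather*}
Hence $|z|+r|\Lb z|\lesssim\zeta$ and
\[
|2h'-Lz|\lesssim\sum_{Nr\leq2\Lambda}Nm_{N},\qquad
r|\Lb Lz|\lesssim\sum_{\Lambda\leq Nr\leq2\Lambda}Nm_{N}.
\]
The Cauchy--Schwarz inequality in $N$ gives (\ref{Eqn:Rough1}). Note
that $\gamma-3=-1-2s$. On the incoming ray $\xi$, (\ref{Eqn:Schur})
and a direct integration give
\[
\int r^{-1-2s}\zeta^{2}\lesssim\Lambda^{-2s}S(\xi)^{2},\qquad
\int r^{\gamma-1}|r\Lb Lz|^{2}\lesssim\Lambda^{\gamma}S(\xi)^{2}.
\]
Integrating in $\xi$ we get (\ref{Eqn:Rough2}).

Let $s>\frac12$. By (\ref{Eqn:Bern}),
$\zeta\lesssim\sum_{Nr\geq\Lambda}N^{-\sigma}c_{N}\lesssim\epsilon
r^{\sigma}$. By (\ref{Eqn:Schur}), $\int
r^{-1-2\sigma}\zeta^{2}\lesssim\epsilon^{2}$ on each incoming ray,
and $-1-2\sigma=\gamma-2$. Only $N\geq1$ contribute when $r\leq1$,
and $|z_{N}|+N^{-1}|\partial_{r}z_{N}|\lesssim m_{N}(t+r)$. So
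(\ref{Eqn:Sum}) completes the proof of (\ref{Eqn:Rough3}).

Finally let
\[
Q:=2\sum_{K<N}\bar z_{K}z_{N}
+2\int\Big(\sum_{N\leq K}\bar z_{K}Lz_{N}-\sum_{K<N}z_{N}\,L\bar z_{K}\Big),
\]
where we integrate along the outgoing ray from its foot. Then
$LQ=2\bar zLz$, and $Q$ is Lipschitz because $h$ is a Schwartz
function. In the integrand the derivative always falls on the lower
frequency. Since $r$ increases along the ray,
\[
|Q|\lesssim\zeta^{2}+\int_{\xi-2r}^{\xi}g_{r}(\xi')\,d\xi',\qquad
g_{r}:=\sum_{\Lambda/r\leq N\leq K}Nm_{N}m_{K}.
\]
By (\ref{Eqn:Bern}), $\|g_{r}\|_{L^{1}}\lesssim M^{2}\sum
N^{1-s}K^{-s}\lesssim\epsilon^{2}r^{2\sigma}$. This gives the
pointwise bound in (\ref{Eqn:Q}), and hence the bound on incoming
rays. By Young's inequality the integral of $g_{r}$ has
$L^{2}_{\xi}$ norm $\lesssim\epsilon^{2}r^{\frac12+2\sigma}$. Thus
\[
\|Q/r\|_{B}^{2}\lesssim\epsilon^{2}\|\zeta/r\|_{B}^{2}
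+\epsilon^{4}\int_{0}^{1}r^{2\sigma-1}\,dr\lesssim\epsilon^{4}.
\]
The argument applies unchanged when the two factors come from
different functions $h$.

\section{Proof of the almost Morawetz inequality}
\label{sec:Mor}

We prove Proposition \ref{Prop:Mor}. Multiply the two equations in
(\ref{Eqn:System}) by $2r^{\gamma}\bar u$ and $r^{\gamma-2}\bar w$,
add them and take real parts. The terms containing $f$ cancel, and we
obtain
\begin{multline*}
\Lb\left(r^{\gamma}|u|^{2}\right)
+\tfrac12L\Big(r^{\gamma}\Big|\frac wr\Big|^{2}\Big)
+r^{\gamma-1}\Big(\gamma|u|^{2}+\frac{2-\gamma}{2}\Big|\frac wr\Big|^{2}\Big)\\
=r^{\gamma-1}\re\Big(2\bar uG_{1}+\frac{\bar w}{r}G_{2}\Big).
\end{multline*}
Integrate over $\Tr_{\tau}\cap\{\xi\leq\xi_{0},\ \eta\leq\eta_{0}\}$.
The axis contributes nothing, because $u$ and $w/r$ are bounded and
$\gamma>0$. The outgoing side contributes $2\int r^{\gamma}|u|^{2}$
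and the incoming side contributes $\int r^{\gamma}|w/r|^{2}$. The
base contributes at least $-\mathcal{E}(u,w)$. Taking suprema over
$\xi_{0}$ and $\eta_{0}$,
\[
\|u\|_{+}^{2}+\|w/r\|_{-}^{2}\lesssim\mathcal{E}(u,w)
+\|u\|_{B}\|G_{1}\|_{B}+\|w/r\|_{B}\|G_{2}\|_{B}.
\]
The left side is finite, so the proposition follows.

\section{Proof of the remainder and difference estimates}
\label{sec:Rem}

\subsection{Proof of Proposition \ref{Prop:Rem}}
At $t=0$ we have $a=0$ and $u=2h'-Lz$. By (\ref{Eqn:Rough1}), $u$
contributes $O(X_{0}^{2})$ to $\mathcal{E}$. Also at $t=0$,
\[
\Omega=1-|1+\psi|^{2}-2i\im\int_{0}^{r}(1+\bar\psi)\,\partial_{r}p .
\]
So Proposition \ref{Prop:Sob} gives
$\|r^{-s}\Omega(0)\|_{L^{2}}\lesssim M^{2}$. The same bound holds for
$\bar vz$ and $Q$ by (\ref{Eqn:Rough1}) and (\ref{Eqn:Q}), since
$|v(0,r)|\lesssim M$. As $\gamma-2=-2s$,\[
\mathcal{E}(u,w)\lesssim X_{0}^{2}+M^{4}\lesssim X_{0}^{2}.
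\]

Assume that $X(\tau)\leq X_{0}/\epsilon$. We have $L|v|\leq|u|$, and
$|v|=1$ on the axis. By (\ref{Eqn:RadSob}),
\[
\|v\|_{L^{\infty}}+\|\varphi\|_{L^{\infty}}\lesssim X_{0}/\epsilon.
\]
Since $\Omega=w-2\bar vz-Q$, Proposition \ref{Prop:Rough} gives
$\|\Omega/r\|_{-}\lesssim X_{0}/\epsilon$. By (\ref{Eqn:Null}), $a$
is the integral of $2q/r^{2}$ along the incoming ray from $t=0$, and
$r$ decreases along that ray. So (\ref{Eqn:Hardy2}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{Eqn:a}
\|a\|_{*}+\|r^{1-\sigma}a\|_{L^{\infty}}\lesssim\|\Omega/r\|_{-}.
\end{equation}
We insert these bounds and Proposition \ref{Prop:Rough} into
(\ref{Eqn:G}). By (\ref{Eqn:Param}),
\[
\|G_{1}\|_{B}+\|G_{2}\|_{B}\lesssim
\frac{X_{0}^{2}}{\epsilon^{2}}\,M\Lambda^{-s}
+\frac{X_{0}}{\epsilon}\,\epsilon^{2}+X_{0}
+\frac{X_{0}}{\epsilon}\,\epsilon\lesssim X_{0}.
\]
Finally $r\Lb u=\varphi w/r+G_{1}$, so $\|u\|_{*}\leq P$. Hence
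$Y(\tau)\leq P$.

\subsection{Proof of Proposition \ref{Prop:Diff}}
Let $d':=d+\|\delta v\|_{L^{\infty}(\Tr_{\tau})}$. By linearity and
bilinearity, $\delta z$ and $\delta Q$ satisfy the bounds of
Proposition \ref{Prop:Rough} with constants $C_{M}d$. In particular
$|\delta\varphi|\leq C_{M}d'$. As above,
$\mathcal{E}(\delta u,\delta w)\leq C_{M}d^{2}$. The estimate
(\ref{Eqn:a}) is linear, and $\delta\Omega=\delta w-\delta(2\bar
vz+Q)$. Therefore
\begin{equation}\label{Eqn:Deltaa}
\|\delta a\|_{*}+\|r^{1-\sigma}\delta a\|_{L^{\infty}}+\|\delta\Omega/r\|_{-}
\lesssim X_{\delta}(\tau)+C_{M}d'.
\end{equation}
The pair $(\delta u,\delta w)$ solves (\ref{Eqn:System}) with
$f=\varphi^{1}$ and with the source terms
\[
\widetilde G_{1}=\delta G_{1}+\delta\varphi\,\frac{w^{2}}{r},\qquad
\widetilde G_{2}=\delta G_{2}-2\,\overline{\delta\varphi}\,u^{2},
\]
where the superscript $2$ again labels the second solution. Expand
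the differences of the products in (\ref{Eqn:G}). Each occurrence of
$\delta u$, $\delta a$ or $\delta q/r$ is multiplied by $z$,
$|z|^{2}$ or $r\Lb z$, and these factors are $O(\epsilon)$ in
$L^{\infty}$. In every other term the difference falls on $\varphi$,
$v$, $z$ or $Q$. Such a term has $B$ norm at most $C_{M}d'$, by
$Y(1)\leq P$ and Proposition \ref{Prop:Rough}. So Proposition
\ref{Prop:Mor} and (\ref{Eqn:Deltaa}) give
\[
X_{\delta}(\tau)+\|\widetilde G_{1}\|_{B}\lesssim\epsilon X_{\delta}(\tau)+C_{M}d'.
\]
For small $\epsilon_{0}$ the first term on the right is absorbed. We
conclude by (\ref{Eqn:Deltaa}) and the identity $r\Lb\delta
u=\varphi^{1}\delta w/r+\widetilde G_{1}$.

\section{Proof of the estimate of the phase on the axis}
\label{sec:Phase}

We prove Proposition \ref{Prop:Phase} in three steps. Fix
$s':=\frac12(s+\frac12)$.

\begin{itemize}
\item \textbf{First Step}: an equation for $\theta$. On the axis
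$D_{t}\varphi=0$, so $\theta'=\frac12a$ there. Moreover $\alpha=0$
there. We integrate the first two equations of (\ref{Eqn:Null}) over
the whole incoming ray $\xi$ and get
\[
\theta'(\xi)=\int\frac{q}{r^{2}},\qquad
0=2h'(\xi)+\int\frac{\Omega\varphi}{r^{2}}.
\]
Multiply the second identity by $\overline{\omega(\xi)}$ and take the
imaginary part. Since $\im\Omega=-q$, we find for $0\leq\xi\leq1$
\begin{equation}\label{Eqn:Theta}
\theta'=\im\left(\bar\omega\,(2h'+\Gamma)\right),\qquad
\Gamma(\xi):=\int\frac{\Omega\,(\varphi-\omega(\xi))}{r^{2}}.
\end{equation}

\item \textbf{Second Step}: the bound for $\Gamma$. On an incoming
ray, H\"older's inequality gives
\[
\int\frac{|f|^{2}}{r^{2}}\leq
\Big(\int r^{\gamma-3}|f|^{2}\Big)^{\gamma}
\Big(\int r^{\gamma-2}|f|^{2}\Big)^{1-\gamma}.
\]
So the square root of the left side has $L^{2/\gamma}_{\xi}$ norm at
most $\|f/r\|_{-}$. Since $\frac\gamma2+\frac12=\frac{3-2s}{2}$, it
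follows that
\begin{equation}\label{Eqn:Bil}
\Big\|\int\frac{fg}{r^{2}}\Big\|_{L^{\frac{2}{3-2s}}(0,\tau)}
\leq\|f/r\|_{-}\,\|g/r\|_{L^{2}(\Tr_{\tau})}.
\end{equation}
As $z=0$ on the axis, we have $v_{*}=\omega+v_{-}$ on $(-1,1)$. Here
$v_{-}(\eta):=v(0,|\eta|)-1$ for $\eta<0$ and $v_{-}(\eta):=0$
otherwise. By (\ref{Eqn:Rough3}),
\begin{equation}\label{Eqn:vminus}
\|v_{-}\|_{H^{s}(-1,1)}\lesssim M,\qquad
\|\delta v_{-}\|_{H^{s}(-1,1)}\lesssim d.
\end{equation}
Now write
\[
\varphi-\omega(\xi)=z+\left(v-v_{*}(\eta)\right)+\left(v_{*}(\eta)-v_{*}(\xi)\right).
\]
To the second term we apply (\ref{Eqn:Hardy1}) with $\mu=1$ on
outgoing rays, noting that the increase of $r$ from the foot is at
most $r$. For the third we use $\xi-\eta=2r$ and the double integral
formula for the $H^{\frac12}$ seminorm. Since $r^{\gamma-1}\geq1$,
\begin{equation}\label{Eqn:Osc}
\Big\|\frac{\varphi-\omega(\xi)}{r}\Big\|_{L^{2}(\Tr_{\tau})}
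\lesssim\|z/r\|_{B}+\|Lv\|_{B}+\|v_{*}\|_{H^{s'}(-1,\tau)}.
\end{equation}
This estimate is linear, so it also holds for differences. We have
$\|Lv\|_{B}\leq P$ because $Lv=u+iav$, and $\|L\delta v\|_{B}\leq
PY_{\delta}(\tau)$ by (\ref{Eqn:Deltav}).

\item \textbf{Third Step}: conclusion. Recall that $h(0)=0$. Replace
$h$ and $\Gamma$ by $0$ on $(-1,0)$, so that (\ref{Eqn:Theta}) holds
on $(-1,1)$. By (\ref{Eqn:Young}), (\ref{Eqn:Prim}) and the second
step,
\[
\|\theta\|_{H^{s}}\leq P\left(1+\|\omega\|_{H^{s'}}\right)
\leq P\left(1+\|\theta\|_{H^{s}}\right)^{s'/s}.
\]
The last inequality is interpolation between $L^{2}$ and $H^{s}$. The
norms are finite because $\theta$ is Lipschitz. Since $s'<s$, we get
$\|\theta\|_{H^{s}(-1,1)}\leq P$.

For differences we have
$\delta\omega=i\delta\theta\int_{0}^{1}e^{i(\theta^{2}+\mu\delta\theta)}d\mu$.
Hence $\|\delta\omega\|_{H^{s'}}\leq C_{M}\|\delta\theta\|_{H^{s'}}$
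on $(-1,\tau)$. Subtracting the two equations (\ref{Eqn:Theta}) and
using the same estimates, we get on $(-1,\tau)$
\[
\|\delta\theta\|_{H^{s}}\leq
C_{M}\left(d+Y_{\delta}(\tau)+\|\delta\theta\|_{H^{s'}}\right).
\]
We interpolate the last term between $L^{2}$ and $H^{s}$ and use
Young's inequality. This proves the proposition.
\end{itemize}

\section{Proof of the $H^{s}$ estimates}
\label{sec:Hs}

In this section we prove Proposition \ref{Prop:Hs}. We work on
$\Tr_{1}$. Regarding $g$ as a function of $(\xi,\eta)$, let
\[
\mathcal{D}g(\eta,\eta'):=\sup_{\xi}|g(\xi,\eta)-g(\xi,\eta')|,\qquad
[g]^{2}:=\int_{-1}^{1}\!\int_{-1}^{1}
\frac{\mathcal{D}g(\eta,\eta')^{2}}{|\eta-\eta'|^{1+2s}}\,d\eta\,d\eta',
\]
where the supremum is over $\max(|\eta|,|\eta'|)\leq\xi\leq1$.

\begin{lem}{\textbf{``Traces on time slices''}}\label{Lem:Trace}
Let $0\leq T\leq\frac12$. If $k$ is smooth on $\Tr_{1}$, then
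\begin{equation}\label{Eqn:Slice}
\|r^{1-s}k|_{t=T}\|_{L^{2}(0,\frac12)}\lesssim\|k\|_{*}.
\end{equation}
Suppose that $Lg=iag+k_{0}+k_{1}g_{1}$, where all functions are
smooth and $a$ is real. Let
$W:=(1+\|a\|_{*})\|g\|_{L^{\infty}}+\|k_{0}\|_{*}+\|k_{1}\|_{*}\|g_{1}\|_{L^{\infty}}$.
Then
\[
[g]+\|g|_{t=T}\|_{H^{s}(0,\frac12)}\lesssim
\|g_{*}\|_{H^{s}(-1,1)}+W+\|r^{1-\sigma}k_{1}\|_{L^{\infty}}[g_{1}].
\]
\end{lem}

The lemma is proved in subsection \ref{subsec:Trace}. We apply it
first to $Lv=iav+u$. By (\ref{Eqn:vminus}) and Proposition
\ref{Prop:Phase}, we get $[v]+\|v(T)\|_{H^{s}(0,\frac12)}\leq P$. We
apply it next to (\ref{Eqn:Deltav}), with $k_{1}=\delta a$, and get
\[
\|\delta v(T)\|_{H^{s}(0,\frac12)}\leq C_{M}d'',\qquad
d'':=d+Y_{\delta}(1)+\|\delta\theta\|_{H^{s}(-1,1)}.
\]
By (\ref{Eqn:Rough3}) the same bounds hold for $\varphi(T)$ and
$\delta\varphi(T)$. Now
\[
\alpha=2\partial_{r}z+\left(u+\Lb z-iaz\right).
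\]
By (\ref{Eqn:Slice}) and (\ref{Eqn:Rough1}), the expression in
parentheses and the function $a$ have norm at most $P$ in
$L^{2}(r^{\gamma}dr)$ at time $T$. By (\ref{Eqn:Prim}), the functions
$\int_{0}^{r}\alpha$ and $\Phi:=\frac12\int_{0}^{r}a$ have norm at
most $P$ in $H^{s}(0,\frac12)$. In the same way their differences
have norm at most $C_{M}d''$. Finally (\ref{Eqn:Psi}) says that at
time $T$
\[
1+\psi=e^{-i\theta(T)-i\Phi}\varphi,\qquad
\psi+p=\int_{0}^{r}e^{-i\theta(T)-i\Phi}\alpha.
\]
So Proposition \ref{Prop:Hs} follows from the algebra property and
(\ref{Eqn:Young}).

\subsection{Proof of Lemma \ref{Lem:Trace}}
\label{subsec:Trace}
Let $K(\xi)^{2}$ be the integral of $r^{\gamma-1}(|k|^{2}+|r\Lb
k|^{2})$ over the incoming ray $\xi$. Then
$\|K\|_{L^{2}}\leq\|k\|_{*}$. The one-dimensional Sobolev inequality
on the part of the ray between the radii $r/2$ and $r$ gives
$r^{\gamma}|k|^{2}\lesssim K(\xi)^{2}$. This proves
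(\ref{Eqn:Slice}). It also gives
\begin{equation}\label{Eqn:Corner}
\iint_{t>T}\min(r,t-T)^{\gamma-1}|k|^{2}\,dt\,dr\lesssim\|k\|_{*}^{2}.
\end{equation}
Indeed the region $r\leq t-T$ is controlled by $\|k\|_{B}$. On the
rest of the incoming ray $\xi$ we have $r\geq\frac12(\xi-T)\geq t-T$,
so that part contributes $O(K(\xi)^{2})$.

The outgoing ray $\eta$ enters $\{t\geq T,\ r\geq0\}$ at
$\xi=T+|\eta-T|$. Let $H_{T}(\eta,\ell)$ be the integral of $|Lg|$
over the segment that starts there and along which $\xi$ increases by
$2\ell$. Integrands are extended by zero outside $\Tr_{1}$. On this
segment $\min(r,t-T)$ runs from $0$ to $\ell$. By (\ref{Eqn:Hardy1})
with $\mu=2s$, and (\ref{Eqn:Corner}) for $a$, $k_{0}$ and $k_{1}$,
\begin{equation}\label{Eqn:H}
\iint\ell^{-1-2s}H_{T}(\eta,\ell)^{2}\,d\ell\,d\eta\lesssim W^{2}.
\end{equation}

Let $\eta'=\eta-\ell$ with $\ell>0$, and let
$\xi_{0}:=\max(|\eta|,|\eta'|)+\ell$. For $\xi\leq\xi_{0}$ we compare
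each value of $g$ with its value at the foot:
\[
|g(\xi,\eta)-g(\xi,\eta')|\leq|g_{*}(\eta)-g_{*}(\eta')|
+H_{0}(\eta,\ell)+H_{0}(\eta',\ell).
\]
For $\xi\geq\xi_{0}$ we subtract the equations on the two rays and
integrate from $\xi_{0}$. Since $a$ is real, the term in which the
difference falls on $g$ does not change the modulus. We write the
differences of $a$, $k_{0}$ and $k_{1}$ as integrals in $\eta$, and
note that $r\geq\ell/2$ between the two rays. Let
\[
k':=\|g\|_{L^{\infty}}|\Lb a|+|\Lb k_{0}|+\|g_{1}\|_{L^{\infty}}|\Lb k_{1}|,
\]
and let $V(\eta,\ell)$ be the integral of $k'$ over the part of the
outgoing ray $\eta$ where $r\geq\ell/2$. We obtain
\begin{multline*}
\mathcal{D}g(\eta,\eta')\lesssim|g_{*}(\eta)-g_{*}(\eta')|
+H_{0}(\eta,\ell)+H_{0}(\eta',\ell)\\
+\int_{\eta'}^{\eta}V(\eta'',\ell)\,d\eta''
+\|r^{1-\sigma}k_{1}\|_{L^{\infty}}\mathcal{D}g_{1}(\eta,\eta').
\end{multline*}
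The fourth term has $L^{2}_{\eta}$ norm at most
$\ell\|V(\cdot,\ell)\|_{L^{2}}$. By (\ref{Eqn:Hardy2}) with
$\mu=\gamma$,
\[
\iint\ell^{1-2s}V(\eta,\ell)^{2}\,d\ell\,d\eta\lesssim\|rk'\|_{B}^{2}\lesssim W^{2}.
\]
Together with (\ref{Eqn:H}) this gives the bound for $[g]$.

Finally, join the points of $\{t=T\}$ with radii $r$ and $r+\ell$
through the point $(\xi,\eta)=(T+r+\ell,T-r)\in\Tr_{1}$. This shows
that the two values of $g$ differ by at most
$H_{T}(T-r,\ell)+\mathcal{D}g(T-r,T-r-\ell)$. The double integral
formula for the $H^{s}$ seminorm completes the proof.

\section{Proof of scattering for magnetic fields at $s=\frac12$}
\label{sec:Mag}

We prove Theorem \ref{Thm:Mag}. In this section $s=\frac12$ and
$\gamma=1$, so that $\|\cdot\|_{B}$ is the norm of $L^{2}(dt\,dr)$.

\begin{itemize}
\item \textbf{First Step}: the a priori bound. Assume that the data
$(\psi_{0},\psi_{1})$ of $\psi=\varphi-1$ are real and lie in
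$C_{c}^{\infty}(0,\infty)$. The solution in the gauge $A_{0}=0$ is
smooth and global by \cite{em}. It is purely magnetic by uniqueness,
because (\ref{Eqn:Reduced}) is invariant under
$(\varphi,a_{1})\mapsto(\bar\varphi,-a_{1})$. We claim that
\begin{equation}\label{Eqn:Apriori}
\int_{\R}\int_{0}^{\infty}\frac{\psi^{2}+\psi^{4}}{r^{2}}\,dr\,dt
\lesssim M^{2}+M^{4}.
\end{equation}
Both sides are invariant under scaling and time reversal, so it is
enough to bound the integral over $\Tr_{1}$.

Extend $\psi_{0},\psi_{1}$ as odd functions and let
$2h:=\psi_{0}+\int_{-\infty}^{\xi}\psi_{1}$. Then $h\in
C_{c}^{\infty}(\R)$ and $\|h\|_{\dot H^{1/2}}\lesssim M$. Define $z$
by (\ref{Eqn:Defz}), with $\Lambda$ to be chosen. For
$\nu\in\{2,4,6\}$, (\ref{Eqn:Bern}) and (\ref{Eqn:Schur}) give
\begin{equation}\label{Eqn:Zeta}
\int_{0}^{\infty}\frac{\zeta(\xi,\xi)^{\nu}}{\xi}\,d\xi\leq
\int_{0}^{\infty}\!\int_{\R}\frac{\zeta(\xi,r)^{\nu}}{r^{2}}\,d\xi\,dr
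\lesssim\frac{M^{\nu}}{\Lambda}.
\end{equation}
The first inequality holds because $\zeta$ is nondecreasing in $r$.
By Hardy's inequality on $\R^{3}$, $\int\psi_{0}^{2}\,dr/r\lesssim
M^{2}$. On a dyadic interval $J$ the embedding $H^{\frac12}\subset
L^{4}$ gives
\[
\int_{J}\psi_{0}^{4}\,\frac{dr}{r}\lesssim
\Big(\int_{J}\psi_{0}^{2}\,\frac{dr}{r}
+\int_{J}\!\int_{J}\frac{|\psi_{0}(r)-\psi_{0}(r')|^{2}}{|r-r'|^{2}}\,dr\,dr'\Big)^{2}.
\]
Summing over $J$ we get $\int\psi_{0}^{4}\,dr/r\lesssim M^{4}$.

Let $v:=\varphi-z$, $u:=Lv$ and $w:=1-v^{2}$. By these bounds and
(\ref{Eqn:Rough1}), $\mathcal{E}(u,w)\lesssim\Lambda M^{2}+M^{4}$.
The system (\ref{Eqn:System}) holds with $f=v$, $G_{2}=0$ and
\[
G_{1}=\frac{(3w-2)z-3vz^{2}-z^{3}}{r}-r\Lb Lz.
\]
Note that $|v|z^{2}\leq(1+|w|)|z|+|z|^{3}$. By (\ref{Eqn:Rough1}),
$z^{2}/r\lesssim S(\xi)^{2}/\Lambda$, and the right side is constant
on incoming rays. Hence
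\[
\|wz/r\|_{B}\lesssim M\Lambda^{-\frac12}\|w/r\|_{-}.
\]
Let $X:=\|u\|_{+}+\|w/r\|_{-}$. Proposition \ref{Prop:Mor},
(\ref{Eqn:Rough2}) and (\ref{Eqn:Zeta}) now give
\[
X\lesssim M\Lambda^{\frac12}+M^{2}+M\Lambda^{-\frac12}\left(X+1+M^{2}\right).
\]
We take $\Lambda:=C(1+M^{2})$ with $C$ large and get $X\lesssim
M+M^{2}$.

Next we integrate along outgoing rays the inequality
\[
L\Big(\frac{(v-1)^{2}}{r}\Big)+\frac{(v-1)^{2}}{2r^{2}}\leq2u^{2}.
\]
Since $v-1=O(r)$ on the axis, this gives $\|(v-1)/r\|_{B}\lesssim
X+M$. Moreover $(v-1)^{4}\lesssim w^{2}+(v-1)^{2}$. With
(\ref{Eqn:Zeta}), this proves (\ref{Eqn:Apriori}).

\item \textbf{Second Step}: conclusion. Let
$\|U\|_{Z}:=\|U\|_{L^{4}_{t,x}}+\|U/r\|_{L^{2}_{t,x}}$, and let
$\mathcal{N}(U)$ be the right side of (\ref{Eqn:Mag}). By H\"older's
inequality
\begin{equation}\label{Eqn:Nonlin}
\|\mathcal{N}(U)\|_{L^{4/3}}\lesssim\|U/r\|_{L^{2}}\|U\|_{L^{4}}+\|U\|_{L^{4}}^{3}.
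\end{equation}
Similarly, if $\|U\|_{Z},\|U'\|_{Z}\leq c\leq1$, then
$\|\mathcal{N}(U)-\mathcal{N}(U')\|_{L^{4/3}}\lesssim
c\|U-U'\|_{Z}$.

For the solutions of the first step, (\ref{Eqn:Apriori}) says that
\[
\|U/r\|_{L^{2}}^{2}+\|U\|_{L^{4}}^{4}\lesssim M^{2}+M^{4}.
\]
If $M$ is small, then so is $\|U\|_{Z}$, and Proposition
\ref{Prop:Str} with (\ref{Eqn:Nonlin}) gives $\|U\|_{Z}\lesssim M$.
Thus $\|U\|_{L^{4}}\lesssim M$ for all $M$, and
$\|\mathcal{N}(U)\|_{L^{4/3}}\lesssim M^{2}+M^{3}$. This yields both
bounds of the theorem.

Given any two solutions with finite $Z$ norm, split $\R$ into
intervals on which both norms are small. Proposition \ref{Prop:Str}
then bounds their difference, in $Z$ and in $L^{\infty}_{t}(\dot
H^{\frac12}\times\dot H^{-\frac12})$, by the difference of their
data, with a constant depending only on the $Z$ norms. This gives
uniqueness and Lipschitz dependence. It also gives existence and the
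bounds for all data, since the data of the first step are dense.
Scattering follows from $\mathcal{N}(U)\in L^{4/3}(\R^{1+3})$ and
Proposition \ref{Prop:Str}.
\end{itemize}

\section{Proof of norm inflation at $s=\frac12$}
\label{sec:Inflation}

We prove Theorem \ref{Thm:Inflation}. Let $\kappa>0$ be small and let
$R\geq\kappa^{-7}$. Implied constants do not depend on $\kappa$, on
$R$, or on the radius $\rho$ introduced below. We prescribe the data
at $t=-R$, and we use the null gauge based on that slice.

\begin{itemize}
\item \textbf{First Step}: the data. Fix $h_{1}\in
C_{c}^{\infty}(-1,0)$ with $2\int\im(\bar h_{1}h_{1}')=1$, and a real
$j\in C_{c}^{\infty}(3,4)$ with $\int j=1$. Let $h:=\kappa h_{1}$. At
$t=-R$, where $\xi=r-R$, take
\[
a_{1}=0,\qquad\varphi=1+h(\xi),\qquad
D_{t}\varphi=h'(\xi)-\frac{i\kappa^{2}}{2R}\,j\Big(\frac rR\Big),
\]
and $q:=2\int_{0}^{r}\im(\bar\varphi D_{t}\varphi)$. Then the Gauss
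law holds and $q=O(\kappa)$. Moreover $q=\kappa^{2}$ for $R\leq
r\leq3R$, and the data $(A,E)$ are supported in $\{R-1\leq
r\leq4R\}$.

The components of $A$ are sums of real parts of terms
$h(r-R)y(n)/r$, with $y$ smooth on the sphere. Each term has $H^{1}$
norm $O(\kappa)$. We have
\[
\frac{h'(r-R)y}{r}=\operatorname{div}\Big(n\,\frac{h(r-R)y}{r}\Big)
-\frac{h(r-R)y}{r^{2}}.
\]
So, by (\ref{Eqn:Curv}), $E$ is the divergence of a field of $H^{1}$
norm $O(\kappa)$, plus a field of size $O(\kappa R^{-2})$ supported
in $\{r\leq4R\}$. The latter has norm $O(\kappa)$ in
$L^{3/2}\subset\dot H^{-\frac12}$. Hence
\begin{equation}\label{Eqn:Small}
\|A(-R)\|_{H^{\frac12}}+\|E(-R)\|_{\dot H^{-\frac12}}\lesssim\kappa.
\end{equation}

The solution is smooth and global by \cite{em}. By finite speed of
propagation, $\varphi=1$ and $a=\Omega=0$ for $\xi\leq-1$. Fix $\rho$
with $\kappa^{-4}\leq\rho\leq\kappa^{2}R$ and consider the compact
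region
\[
\{-1\leq\xi\leq\rho,\ \eta\leq-\rho,\ t\geq-R\}.
\]
In it $r\gtrsim\rho$, and $r$ varies by a bounded factor along each
outgoing ray. Its base lies in $\{r\leq2R\}$, where $a=\beta=0$ and
$\alpha=2h'(\xi)$. Incoming rays start on the base. Outgoing rays
start on the base or on $\{\xi=-1\}$.

\item \textbf{Second Step}: the shell $-1\leq\xi\leq0$. Let
$\Omega_{0}(\xi):=-2\int_{-1}^{\xi}(1+\bar h)h'$, which is the value
of $\Omega$ on the base. As long as $|\varphi|+|\Omega|\leq3$,
integration of (\ref{Eqn:Null}) along incoming rays gives
$|a|+|\alpha-2h'|\lesssim\rho^{-1}$. Integration of
$L\varphi=\alpha+ia\varphi$ and $L\Omega=-2\bar\varphi\alpha$ along
outgoing rays then gives
\[
\varphi=1+h(\xi)+O(\rho^{-1}),\qquad\Omega=\Omega_{0}(\xi)+O(\rho^{-1}).
\]
For small $\kappa$ this implies $|\varphi|+|\Omega|\leq2$. By
continuity in $\xi$ the bounds hold in the whole shell. Also
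$L|\beta|\leq|\Omega\varphi|r^{-2}$. Since $\Omega_{0}(0)=-i\kappa^{2}$
and $\rho^{-1}\leq\kappa^{4}$, we get
\begin{equation}\label{Eqn:Shell}
\Omega=-i\kappa^{2}+O(\kappa^{4}),\qquad|\beta|\lesssim r^{-2}\lesssim\kappa^{4}/r
\qquad\text{on }\{\xi=0\}.
\end{equation}

\item \textbf{Third Step}: the exterior $0\leq\xi\leq\rho$. Here
$\alpha=0$ and $\Omega=-i\kappa^{2}$ on the base. Let $b(\xi)$ be the
supremum of $|\Omega|$ over the part of the incoming ray $\xi$ in our
region. As long as $|\varphi|\leq2$ we have $|\alpha|\lesssim
b(\xi)/r$, and hence
\[
b(\xi)\lesssim\kappa^{2}+\frac1\rho\int_{0}^{\xi}b.
\]
Gronwall's inequality gives $b\lesssim\kappa^{2}$. Since
$|\varphi|^{2}\leq1+|\Omega|$, this holds up to $\xi=\rho$.
Integrating $L|\beta|\leq|\Omega\varphi|r^{-2}$ once more, we get
\begin{equation}\label{Eqn:Ext}
|\Omega|+r|\alpha|+r|\beta|\lesssim\kappa^{2}.
\end{equation}
By (\ref{Eqn:Null}), $\Lb
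L\Omega=-2\bar\beta\alpha-2|\varphi|^{2}\Omega/r^{2}$. The function
$t/r$ is annihilated by $\Lb L+2r^{-2}$. So by (\ref{Eqn:Ext}) the
function $\Theta:=\Omega-i\kappa^{2}t/r$ satisfies
\begin{equation}\label{Eqn:Err}
|\Lb L\Theta|\lesssim r^{-2}\left(|\Theta|+\kappa^{4}\right).
\end{equation}
On $\{\xi=0\}$ we have $t/r=-1$ and $\Lb(t/r)=0$. There
(\ref{Eqn:Shell}) gives $|\Theta|+r|\Lb\Theta|\lesssim\kappa^{4}$. On
the base $|\Theta|+\rho|L\Theta|\lesssim\kappa^{2}\rho/R\leq\kappa^{4}$.

Let $\tilde b(\xi)$ be defined from $\Theta$ as $b$ was from
$\Omega$. Integrating (\ref{Eqn:Err}) along incoming rays, we get
$\rho|L\Theta|\lesssim\kappa^{4}+\tilde b(\xi)$. The same Gronwall
argument then gives $|\Theta|+\rho|L\Theta|\lesssim\kappa^{4}$.
Integrating (\ref{Eqn:Err}) along the outgoing ray $\eta=-\rho$ from
$\xi=0$, we also get $\rho|\Lb\Theta|\lesssim\kappa^{4}$ on that ray.

At the point $(t,r)=(0,\rho)$ we therefore have
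$\Omega=O(\kappa^{4})$, and both $L\Omega$ and $\Lb\Omega$ equal
$(i\kappa^{2}+O(\kappa^{4}))/\rho$. Now use (\ref{Eqn:Null}) and
$2D_{r}\varphi=\alpha-\beta$. As $\rho$ was arbitrary, for $t=0$ and
$\kappa^{-4}\leq r\leq\kappa^{2}R$ we obtain
\begin{equation}\label{Eqn:Tail}
|\varphi|=1+O(\kappa^{4}),\qquad
\bar\varphi D_{r}\varphi=\frac{-i\kappa^{2}+O(\kappa^{4})}{2r}.
\end{equation}

\item \textbf{Fourth Step}: a lower bound in every gauge. We work at
$t=0$. Let $\mathcal{O}:=\{\rho<r<2\rho\}$ be an annulus on which
(\ref{Eqn:Tail}) holds. On it choose the symmetric gauge in which
$\varphi>0$. By (\ref{Eqn:Ansatz}), (\ref{Eqn:Curv}) and
(\ref{Eqn:Tail}), we have $|A|\lesssim\kappa^{2}/r$ and
\[
F(n,e)=\frac{\kappa^{2}e+O(\kappa^{4})}{2r^{2}}
\]
for unit vectors $e\perp n$. Fix a nonzero $\chi_{1}\in
C_{c}^{\infty}(1,2)$ with $\chi_{1}\geq0$. Let
$\Xi_{jk}:=\chi_{1}(r/\rho)(n_{j}e_{k}-n_{k}e_{j})$, where $(e_{k})$
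is the standard basis of the Lie algebra. Write
$\mathbf{D}_{j}:=\partial_{j}+A_{j}\times{}$ and sum over repeated
indices. For small $\kappa$,
\[
|\Xi|\lesssim1,\qquad|\mathbf{D}\Xi|\lesssim\rho^{-1},\qquad
\int F_{jk}\cdot\Xi_{jk}\,dx\gtrsim\kappa^{2}\rho.
\]
These three statements hold in any other gauge, provided that $\Xi$
is transformed in the same way as $F$. In every gauge
$F_{jk}=\mathbf{D}_{j}A_{k}-\mathbf{D}_{k}A_{j}-A_{j}\times A_{k}$.
Integrating by parts, we find for every $g$
\[
\kappa^{2}\rho\lesssim\int_{\mathcal{O}}
\Big(\frac{|A^{g}|}{\rho}+|A^{g}|^{2}\Big)dx
\lesssim\rho\left(\|A^{g}\|_{L^{3}(\mathcal{O})}+\|A^{g}\|_{L^{3}(\mathcal{O})}^{2}\right).
\]
So $\|A^{g}\|_{L^{3}(\mathcal{O})}\gtrsim\kappa^{2}$. Summing over
disjoint annuli,
\begin{equation}\label{Eqn:Large}
\inf_{g}\|A^{g}(0)\|_{L^{3}(\R^{3})}\gtrsim
\kappa^{2}\left(\log(\kappa^{6}R)\right)^{\frac13}.
\end{equation}

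Choose $\kappa$ so that the left side of (\ref{Eqn:Small}) is at most
$\varepsilon$. Then choose $R$ so that the left side of
(\ref{Eqn:Large}) is at least $\varepsilon^{-1}$. Finally, translate
the initial time to $0$ and rescale by a factor
$\lambda>\max(1,4R/\varepsilon)$. This preserves the $L^{3}$ norm and
does not increase the norms in (\ref{Eqn:Small}). Theorem
\ref{Thm:Inflation} follows with $t_{*}=R/\lambda$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bourg} J. Bourgain; \emph{Refinements of Strichartz'
inequality and applications to 2D-NLS with critical nonlinearity},
Internat. Math. Res. Notices (1998), no. 5, 253--283.

\bibitem{ck} M. Christ and A. Kiselev; \emph{Maximal functions
associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and
T. Tao; \emph{Almost conservation laws and global rough solutions to
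a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002),
659--682.

\bibitem{dr} M. Dafermos and I. Rodnianski; \emph{A new
physical-space approach to decay for the wave equation with
applications to black hole spacetimes}, XVIth International Congress
on Mathematical Physics, World Scientific, 2010, 421--432.

\bibitem{dod1} B. Dodson; \emph{Global well-posedness for the
defocusing, cubic, nonlinear wave equation in three dimensions for
radial initial data in $\dot H^{s}\times\dot H^{s-1}$, $s>\frac12$},
arXiv:1506.06239.

\bibitem{dod2} B. Dodson; \emph{Scattering for the radial defocusing
cubic nonlinear wave equation with initial data in the critical
Sobolev space}, Duke Math. J. 170 (2021), 3267--3321.

\bibitem{em} D. Eardley and V. Moncrief; \emph{The global existence
of Yang--Mills--Higgs fields in 4-dimensional Minkowski space, I and
II}, Comm. Math. Phys. 83 (1982), 171--191 and 193--212.

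\bibitem{fm} P. Forg\'acs and N. Manton; \emph{Space-time symmetries
in gauge theories}, Comm. Math. Phys. 72 (1980), 15--35.

\bibitem{gavrus} C. Gavrus; paper on global well-posedness of the
three-dimensional Yang--Mills equation in the temporal gauge in
$H^{\sigma}$, $\sigma>\frac56$, arXiv preprint.

\bibitem{gv} J. Ginibre and G. Velo; \emph{Generalized Strichartz
inequalities for the wave equation}, J. Funct. Anal. 133 (1995),
50--68.

\bibitem{gs} R. Glassey and W. Strauss; \emph{The scattering of
certain Yang--Mills fields}, Comm. Math. Phys. 89 (1983), 465--482.

\bibitem{hoshiro} T. Hoshiro; \emph{On weighted $L^{2}$ estimates of
solutions to wave equations}, J. Anal. Math. 72 (1997), 127--140.

\bibitem{krt} M. Keel, T. Roy and T. Tao; \emph{Global well-posedness
of the Maxwell--Klein--Gordon equation below the energy norm},
Discrete Contin. Dyn. Syst. 30 (2011), 573--621.

\bibitem{km} S. Klainerman and M. Machedon; \emph{Finite energy
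solutions of the Yang--Mills equations in $\mathbb{R}^{3+1}$}, Ann.
of Math. 142 (1995), 39--119.

\bibitem{ks} S. Klainerman and S. Selberg; \emph{Bilinear estimates
and applications to nonlinear wave equations}, Commun. Contemp. Math.
4 (2002), 223--295.

\bibitem{krst} J. Krieger and J. Sterbenz; \emph{Global regularity
for the Yang--Mills equations on high dimensional Minkowski space},
Mem. Amer. Math. Soc. 223 (2013).

\bibitem{krta} J. Krieger and D. Tataru; \emph{Global well-posedness
for the Yang--Mills equation in $4+1$ dimensions. Small energy}, Ann.
of Math. 185 (2017), 831--893.

\bibitem{lin} Z. Lin; \emph{Low-regularity global well-posedness for
the defocusing cubic wave equation outside a ball with radial initial
data}, arXiv:2610.38495.

\bibitem{ms} M. Machedon and J. Sterbenz; \emph{Almost optimal local
well-posedness for the $(3+1)$-dimensional Maxwell--Klein--Gordon
equations}, J. Amer. Math. Soc. 17 (2004), 297--359.

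\bibitem{mor} C. Morawetz; \emph{Time decay for the nonlinear
Klein--Gordon equation}, Proc. Roy. Soc. A 306 (1968), 291--296.

\bibitem{roy} T. Roy; \emph{Global well-posedness for the radial
defocusing cubic wave equation on $\mathbb{R}^{3}$ and for rough
data}, Electron. J. Differential Equations (2007), no. 166.

\bibitem{rs} T. Runst and W. Sickel; \emph{Sobolev spaces of
fractional order, Nemytskij operators, and nonlinear partial
differential equations}, de Gruyter, Berlin, 1996.

\bibitem{shen} R. Shen; \emph{Energy distribution of radial solutions
to energy subcritical wave equation with an application on scattering
theory}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{taowm} T. Tao; \emph{Ill-posedness for one-dimensional wave
maps at the critical regularity}, Amer. J. Math. 122 (2000),
451--463.

\bibitem{taoym} T. Tao; \emph{Local well-posedness of the Yang--Mills
equation in the temporal gauge below the energy norm}, J.
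Differential Equations 189 (2003), 366--382.

\bibitem{witten} E. Witten; \emph{Some exact multipseudoparticle
solutions of classical Yang--Mills theory}, Phys. Rev. Lett. 38
(1977), 121--124.

\bibitem{xu} G. Xu; \emph{Sharp global well-posedness for the
defocusing nonlinear wave equation outside a ball with radial data},
arXiv:2611.30302.

\end{thebibliography}
\end{document}
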